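# The Skewness Exponent of the Kraichnan Model Near the Batchelor Limit, Beyond All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the dipole zero modes of the third order correlation function of a scalar with a mean gradient, advected by a white-in-time velocity of scaling exponent $2-\epsilon$. Matched asymptotics had given the exponent $\lambda=1+o(\epsilon)$. We prove, in dimensions 2 and 3, that $\lambda=1+\exp[-(A_d+o(1))/\epsilon]$, and identify the constant $A_d>0$. The exponent thus exceeds 1, although every perturbative correction vanishes. The mode converges to an elementary function of the angles of the triangle. We also find a second anomalous mode, whose exponent to first order is $1+5\epsilon/9$ in dimension 2 and $1+17\epsilon/32$ in dimension 3.

PACS numbers: 47.27.Gs, 47.27.Te

---

A scalar stirred across a mean gradient $\mathbf g$ remembers the direction of $\mathbf g$ down to very small scales. The simplest measure of this memory is the third order correlation of $\theta=\Theta-\mathbf g\cdot\mathbf r$, where

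$$\partial_t\Theta+\mathbf v\cdot\nabla\Theta=\kappa\nabla^2\Theta. \tag{1}$$

In Kraichnan's model [1] the velocity is Gaussian and white in time, and the correlators obey closed Hopf equations [2]. In the inertial range the three point operator is, in convenient units,

$$L=-\frac1{2d}\sum_{i<j}D_{ab}(\mathbf r_i-\mathbf r_j)\,\partial_i^a\partial_j^b,\qquad D_{ab}(\mathbf r)=\big[(d+1-\epsilon)\delta_{ab}-(2-\epsilon)\hat r_a\hat r_b\big]r^{2-\epsilon}. \tag{2}$$

Anomalous scaling comes from its zero modes [3]. The gradient selects modes $\mathbf g\cdot Z$, with $Z(\mathbf r_1,\mathbf r_2,\mathbf r_3)$ a vector under $O(d)$, invariant under translations and permutations. We call $Z$ a *dipole mode* of exponent $\lambda\in\mathbb C$ if it is homogeneous of degree $\lambda$, bounded on triangles of unit size, and solves $LZ=0$ at distinct points. It is anomalous if $\operatorname{Re}\lambda$ lies below the dimensional value $1+\epsilon$.

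The dipole exponent has been expanded for very rough velocities and for large $d$ [4], and computed numerically [5]. Near the Batchelor limit, Pumir, Shraiman and Siggia [6] obtained $\lambda=1+o(\epsilon)$ for $d=2,3$ by the boundary layer method of Ref. [7]. Their expansion runs in powers of $\epsilon^{1/2}$, so a term $\epsilon^{3/2}$ would naturally come next. We know of no sharper analytic result. Refs. [8,9] treat the isotropic sector, Ref. [10] reviews the subject, and the recent rigorous work [11] concerns absolute moments of increments. We prove the following.

**Theorem.** *Let $d=2$ or $3$ and fix $C_0\ge1$. For small $\epsilon$ there are, up to constant factors, exactly two dipole modes with $|\lambda-1|\le C_0\epsilon$ and $\operatorname{Re}\lambda\le1+\epsilon$. Their exponents are real, and*

$$\lambda_0=1+\exp\Big[-\frac{A_d+o(1)}{\epsilon}\Big],\qquad \lambda_1=1+\delta_d\,\epsilon+o(\epsilon), \tag{3a}$$

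$$A_d=\int_0^{\tau_*}\frac{s_1(\tau)\,d\tau}{1+\tau},\qquad \tau_*=\frac{d+2}{d(d+1)},\qquad \delta_d=\frac{d^2+2d+2}{2(d+1)^2}. \tag{3b}$$

*Here $s_1(\tau)$ is the unique zero in $0<s<1$ of the function $W(s,\tau)$ of Eq. (14). Suitably normalized, the first mode converges uniformly on triangles of unit size to*

$$Z_0=\sum_{i=1}^3\Big(1-\frac{3\theta_i}{\pi}\Big)\mathbf r_i, \tag{4}$$

*where $\theta_i$ is the angle of the triangle at $\mathbf r_i$.*

Both exponents are decided at a turning point, where one side of the triangle is shorter than the others by the factor $(1+\tau_*)^{-1/\epsilon}$. We treat in turn the Batchelor operator, the collinear boundary layer, nearly coincident points, and the turning point.

Besides interior Schauder estimates, we use standard facts about elliptic operators on cylinders and cones [12]. A dilation invariant operator has finitely many exponents in each vertical strip, and they vary continuously with the operator. A solution with power bounds at $0$ and $\infty$ is a finite sum of homogeneous solutions (with logarithms at multiple exponents) whose exponents lie between those bounds. The same exponents govern the behavior at a conical point. Limits are taken along subsequences without further mention.

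Put $\rho=\mathbf r_1-\mathbf r_2$, $R=\mathbf r_3-(\mathbf r_1+\mathbf r_2)/2$ and $D_\pm=D(R\pm\rho/2)$. Then

$$2d\,L=D(\rho):(\partial_\rho\partial_\rho-\tfrac14\partial_R\partial_R)+(D_+-D_-):\partial_\rho\partial_R+\tfrac12(D_++D_-):\partial_R\partial_R. \tag{5}$$

Fix a unit vector $e$ and write $\rho=xe+\rho_\perp$, $y=|\rho_\perp|$, $r=|\rho|$. A mode is determined by the even axisymmetric field

$$f(\rho)=Z(\rho,e)=u(x,y)\,e+w(x,y)\,\rho_\perp.$$

Up to a permutation, every triangle has $r\le2/\sqrt3$. We set $\lambda=1+\epsilon\delta$, with $\delta$ bounded, and denote by $M$ the operator that $L$ induces on $f$.

For fixed $\epsilon$, $L$ has divergence form and is elliptic at distinct points. Near $\rho=0$ its energy is comparable to $\int r^{2-\epsilon}|\nabla f|^2$. Hardy's inequality controls $\int r^{-\epsilon}|f|^2$, so the lower order terms are compact. Thus $M$ is an analytic Fredholm family of index zero. At $\rho=0$ it is a relative $O(r^\epsilon)$ perturbation of the pair operator, which has no exponent in $(\epsilon-d,0)$ or $(0,1)$. Hence the finite energy solutions are the bounded ones, and they satisfy $f=f(0)+O(r^{\epsilon/2})$.

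For $\epsilon=0$ and $\lambda=1$, Eq. (5) gives an operator $M_0$ whose $u$ and $w$ components are

$$y^2(u_{xx}+u_{yy})-yu_y-y^2w_x,\qquad y^2(w_{xx}+w_{yy})+yw_y+u_x-w. \tag{6}$$

On $u\pm iyw$ it acts as $y^2(\partial_x^2+\partial_y^2)-y\partial_y\pm iy\partial_x$. A function $a(x)$ on the axis has the *extension*

$$\hat u=(1+|k|y)e^{-|k|y}\hat a,\qquad \hat w=ik\,e^{-|k|y}\hat a, \tag{7}$$

where hats denote Fourier transforms in $x$. The kernels are $2y^3/\pi r^4$ and $-2xy/\pi r^4$. Note that $u_y/y\to a''$ as a distribution when $y\to0$.

The extension is the only solution of $M_0f=0$ with trace $a$ and $|f|\le C(r^{-1/2}+r^{3/2})$. Indeed, for $k\neq0$ the solutions for $\hat u+iy\hat w$ are $e^{-ky}$ and $(1-2ky)e^{ky}$. A tempered solution of zero trace is therefore a polynomial in $x$. Its leading coefficient is a multiple of $y^2$, which the bound excludes.

In the variable $z=x+iy$, $M_0=4y^3\partial_z\,y^{-1}\partial_{\bar z}$. For the field (4), $y^{-1}\partial_{\bar z}(u+iyw)$ is antiholomorphic. So $Z_0$ is the extension of its trace, which equals $1-\frac32|x|$ for $|x|\le2$.

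The perturbation is singular on the axis. The next statement justifies the boundary layer matching there.

**(A)** *Let $\eta\to0$ and $(M_0+\eta P)f=\eta S$ on domains exhausting $\mathbb R^d$ minus finitely many points of the axis. Assume that:*

- *$S\to0$ and the axisymmetric second order operator $P$ converges, locally with all derivatives;*
- *the principal part of $P$ is real and scalar, and on the axis equals $p_\parallel\partial_x^2+p_\perp\Delta_\perp$, with positive limits;*
- *$\limsup|f|\le C(r^{-1/2}+r^{3/2})$, locally uniformly.*

*Then locally $\nabla f=O(Y^{-1/2})$, where $Y^2=y^2+\eta$. Moreover $f$ converges locally uniformly to the extension of a solution of*

$$\big(p_\parallel+(d-1)p_\perp\big)a''+p_1a'+p_0a=0. \tag{8}$$

*The coefficients $p_0,p_1$ are defined by $e\cdot Pf=p_1a'+p_0a$ on the axis for the linear fields $f=e,\rho$.*

The system is uniformly elliptic at scale $Y$. (For $d=3$, add the square of the axial rotation generator, which annihilates $f$.) Assume first a uniform local $C^{1/2}$ bound. Schauder estimates then give $\nabla^jf=O(Y^{1/2-j})$ for $j\ge1$, and the limit is an extension. It remains to derive (8).

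For a test function $\chi$ put $\langle G\rangle(\zeta)=\int G(x,\zeta\sqrt{p_\perp})\chi(x)\,dx$, for $0<\zeta<1$. Write $G\prec Y^\alpha$ if $\langle G\rangle=O(Y^\alpha)$ for bounded sets of test functions. By integration by parts, $G\prec Y^\alpha$ and $yG_y\prec Y^\alpha$ together imply $G_x\prec Y^\alpha$. The $w$ equation thus gives, for $\omega=\langle w-u_x(x,0)\rangle$,

$$(\zeta^2+\eta)\omega''+(\zeta+\eta d/\zeta)\omega'-\omega=O(Y^{1/2}).$$

The function $(\zeta^2+(d+1)\eta)^{1/4}$ is a strict supersolution. Therefore $w-u_x(x,0)$, $yw_y$ and $(u_x-w)_x$ are all $\prec Y^{1/2}$. The $u$ equation now reads

$$(\zeta^2+\eta)\langle u\rangle''+\big(\eta(d-2)/\zeta-\zeta\big)\langle u\rangle'=-\eta T+O(Y^{5/2}),$$

with a constant $T\to\int(p_\parallel a''+p_1a'+p_0a)\chi$. Integrating from $\zeta=0$ with the factor $\zeta^{d-2}(\zeta^2+\eta)^{-(d+1)/2}$ yields

$$\langle u\rangle'/\zeta=-T/(d-1)+O(Y^{1/2}).$$

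Let $\eta\to0$ and then $\zeta\to0$. By (7) the left side tends to $\int p_\perp a''\chi$, which proves (8).

We obtain the $C^{1/2}$ bound by the blow-up method [13]. If it fails, choose two points that nearly maximize the Hölder quotient, weighted by the square root of the distance to the boundary of a fixed ball. Rescale their separation to 1, subtract a constant and normalize. The limit is nonconstant and has a finite global $C^{1/2}$ seminorm. There are three cases.

1. If the separation is much smaller than $Y$, the limit solves a constant coefficient Laplace equation, so it is constant.
2. If it is at least of order $Y$ and much larger than $\sqrt\eta$, the argument above applies to the rescaled problem. It gives $a''=0$, so the limit is again constant.
3. Otherwise the limit solves $(M_0+p_\parallel\partial_x^2+p_\perp\Delta_\perp)f=0$ with positive constants $p_\parallel,p_\perp$.

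In the last case $f_x=O(Y^{-1/2})$ is also a solution. Let $u,w$ be its components, let $\chi$ be a cutoff at a large radius $r_0$, and put $\Pi=y^{d-2}(y^2+p_\perp)^{-(d+1)/2}$. Testing with $\Pi\chi^2(\bar u,y^2\bar w)$ gives

$$\int\Pi\chi^2\Big[(y^2+p_\perp)(|u_y|^2+y^2|w_y|^2)+p_\parallel|u_x|^2+y^2|u_x-w|^2\Big]\le C\!\int\Pi Y^2|\nabla\chi|^2|f_x|^2=O(r_0^{-1}),$$

the measure being $dx\,dy$. So $f_x$ is constant, hence zero. For $f$ itself, regularity on the axis then forces $u_y=0$, and the maximum principle forces $w=0$. All three cases are impossible, and (A) follows.

Apply (A) with $\eta=\epsilon$ and $P=(M-M_0)/\epsilon$. From (5), $p_\parallel=(d-1)U/2d$ and $p_\perp=(d+1)U/2d$, where

$$U=x\Big(1-\frac{x^2}4\Big)H,\qquad H=\Big(1+\frac x2\Big)\ln\Big|1+\frac x2\Big|-\Big(1-\frac x2\Big)\ln\Big|1-\frac x2\Big|-x\ln|x|.$$

The function $U$ is positive except at the coincidence points $x=0,\pm2$. Linear fields are exact solutions when $\delta=0$, and one finds $p_1=0$, $p_0=\kappa_d\delta$, with $\kappa_d=(d-1)(d+2)/2d$. We recover Eq. (9) of Ref. [6] in the form

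$$Ua''+\delta a=0,\qquad a(2/3)=0. \tag{9}$$

The boundary condition holds because $Z$ vanishes for three equally spaced collinear points. By symmetry, the interval $(0,2/3]$ determines the whole trace.

**(B)** *A bounded limit of permutation symmetric solutions is a multiple of $Z_0$ if $\delta\to0$. It vanishes if it is $O(r^\nu)$ for some $\nu>0$ and the limiting $\delta$ has $\operatorname{Re}\delta\le1$.*

The first assertion is immediate. For the second, in the variable $\ell=-\ln x$, Eq. (9) is $a_{\ell\ell}+a_\ell+o(1)a=0$. Its solutions decay at exponential rate 0 or 1, so $a$ and $xa'$ are $O(x^{1-o(1)})$. Since $UH''+H=0$,

$$\int_0^{2/3}H^2|(a/H)'|^2=(\delta-1)\int_0^{2/3}|a|^2/U.$$

Thus $a/H$ is constant, and $a(2/3)=0$ gives $a=0$.

We turn to nearly coincident points. Following Balkovsky, Falkovich and Lebedev [8], we use the slow variable $\tau=r^{-\epsilon}-1$. With $\ell=-\ln r$, Eq. (5) gives, for $r\le3/2$,

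$$M=M_0+\tau K+\epsilon(1+\tau)Q,\qquad Me=\epsilon\delta\big(\kappa_de+O(\epsilon+r)\big). \tag{10}$$

Here $Q$ is a second order operator on the cylinder $(\ell,\hat\rho)$, with uniformly smooth bounded coefficients. The pair operator $K$ multiplies $r^sY_l(\hat\rho)$, for a spherical harmonic $Y_l$, by

$$\big[(d-1)s(s+d)-(d+1)l(l+d-2)\big]/2d.$$

Freeze $\tau>0$, and let $\mathcal L(s)$ be the action of $M_0+\tau K$ on even fields $r^sV(\hat\rho)$. Call $s$ a *root* if $\mathcal L(s)$ is not invertible. The field $e$ always gives the root 0.

**(C)** *For $0<\tau\le\tau_*$ the roots with $0\le\operatorname{Re}s\le1$, counted with multiplicity, are $0$ and $s_1(\tau)$. The function $s_1$ is analytic up to and slightly past $\tau_*$. It satisfies $0<s_1<1$ for $\tau<\tau_*$, $s_1(\tau_*)=0$ and $s_1'(\tau_*)<0$. For $\tau>\tau_*$ the only root on the imaginary axis is the simple root $0$.*

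To prove this we write $\mathcal L$ as a matrix. Let $c=\cos\phi=\hat\rho\cdot\hat R$, and let $C_m$ be the Chebyshev ($d=2$) or Legendre ($d=3$) polynomial. Put $(\mathbf a,\varsigma)=(\rho,s)$ for odd $m$ and $(\mathbf a,\varsigma)=(R,1-s)$ for even $m$. The fields

$$e_m=m^{-1}\nabla_{\mathbf a}\big[|\mathbf a|^mC_m(c)\big]_{|\mathbf a|=1},\qquad m\ge1,$$

form an orthogonal basis of even fields. Each equals $e$ on the axis, and $e_1=e$. The harmonic degree of $e_m$ is $m-1$ in $\mathbf a$ and $m$ in the other vector.

Set $h=d/2$, $\beta_m=m/(2m+d-2)$, $\beta_0=0$ and $\alpha_m=1-\beta_m$. With a tilde denoting the exchange of $\rho$ and $R$,

$$c\,e_m=\alpha_m\tilde e_{m+1}+(\beta_m-\beta_{m-1})\tilde e_m+\beta_{m-1}\tilde e_{m-1}.$$

At $\epsilon=0$ the only nondiagonal part of $L$ is $T^\rho_{ab}T^R_{ab}$, where $T_{ab}$ is the symmetric traceless part of $r_a\partial_b$. On $r^sY_l$, $T_{ab}$ acts as multiplication by $\hat r_a\hat r_b-\delta_{ab}/d$, with the components of degree $l+2$, $l$, $l-2$ weighted by $s-l$, $s+h$, $s+l+d-2$. The diagonal is fixed by the vanishing of $M_0f$ on the axis. Therefore

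$$\mathcal L(s)e_m=\sum_jq_{mj}(e_j-e_m)-k_me_m, \tag{11a}$$

$$\begin{aligned}
q_{m,m+2}&=\alpha_m\alpha_{m+1}(m-1-\varsigma)(m-1+\varsigma),\\
q_{m,m+1}&=-\alpha_m(\beta_{m+1}-\beta_{m-1})(m-1-\varsigma)(h+1-\varsigma),\\
q_{m,m-1}&=\beta_{m-1}(\beta_m-\beta_{m-2})(h+\varsigma)(m+d-1-\varsigma),\\
q_{m,m-2}&=\beta_{m-1}\beta_{m-2}(m+d-3+\varsigma)(m+d-1-\varsigma).
\end{aligned} \tag{11b}$$

With $\sigma=s/2$ and $n=\lfloor m/2\rfloor$,

$$k_m=\frac{2\tau}{d}c_n(\sigma),\qquad c_n(\sigma)=(d+1)n(n+h-1)-(d-1)\sigma(\sigma+h). \tag{11c}$$

By ellipticity, $s$ is a root exactly when there is a rapidly decreasing left null vector $v\ne0$:

$$\sum_jq_{mj}(v_j-v_m)=k_mv_m. \tag{12}$$

We first show that the equations $m\ge2$ with $v_1=0$ force $v=0$, in two ranges.

The first range is $s\in[0,1]$, $\tau>0$, where $k_m>0$. For $d=2$ all rates are nonnegative, and the maximum principle applies to $|v_m|$. For $d=3$ only $q_{m,m+1}$ is negative, and we apply it to $|v_m|/m$. This works because $2q_{24}+5|q_{23}|-2q_{21}\le-1/5$ and, for $m\ge3$,

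$$2q_{m,m+2}-2q_{m,m-2}+(2m+1)|q_{m,m+1}|\le\frac{(m-1)(-16m^4+12m^3+76m^2+15m-27)}{(4m^2-1)(4m^2-9)}<0.$$

In both inequalities each term is largest at $\varsigma=0$.

The second range is $s=i\omega$, $\tau\ge\tau_*$. For $z=(a+i\omega)(b-i\omega)$ with $a,b\ge0$, one has $|z|-\operatorname{Re}z\le(a-b)^2/2$. For $z=-(a\pm i\omega)(b\pm i\omega)$ the bound is $(a+b)^2/2$. Hence, for $m\ge2$,

$$\sum_j\big(|q_{mj}|-\operatorname{Re}q_{mj}\big)\le\max\Big(\tfrac12+\tfrac7{30}+\tfrac9{35},\ \tfrac{24}{35}+\tfrac14\Big)<1<(d+1)\tau\le\operatorname{Re}k_m. \tag{13}$$

The two entries bound odd and even $m$ respectively. It follows that $|v_m|\le|v_1|$ for all $m$.

In and near both ranges, the equations $m\ge2$ thus have a unique solution with $v_1=1$, analytic in $s$ and $\tau$. The residual of the equation $m=1$, which is the Schur complement of $\mathcal L(s)$, equals $-\frac{d-1}d\,sW$, where

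$$W(s,\tau)=p\,(1-v_2)-\frac{ds}{d+2}(1-v_3)-\frac\tau2(s+d),\qquad p=1-\frac{2s}{d+2}. \tag{14}$$

At $s=0$ the equation $m=2$ closes and gives $v_2=1/(1+(d+1)\tau)$. This locates the turning point:

$$W(0,\tau)=\frac{d(d+1)\,\tau(\tau_*-\tau)}{2\,(1+(d+1)\tau)}. \tag{15}$$

Now let $s=i\omega$ with $\omega>0$ and $\tau\ge\tau_*$. Put $\Delta=q_{21}+q_{23}+q_{24}+k_2$, so that $\Delta v_2=q_{21}+q_{23}v_3+q_{24}v_4$. For $d=2$ and $d=3$ respectively,

$$\Delta=1+3\tau+(\tfrac12+\tfrac\tau4)\omega^2+\tfrac{i\omega}2(1-\tau),\qquad \Delta=1+4\tau+(\tfrac8{15}+\tfrac\tau3)\omega^2+i\omega(\tfrac8{15}-\tau).$$

Also $q_{21}=p(1+s/d)$. With $g=1+\omega^2/4$, both dimensions satisfy

$$\operatorname{Re}\Delta\ge\tfrac83g,\qquad \operatorname{Im}\Delta\le\tfrac\omega6,\qquad |p|(|q_{23}|+|q_{24}|)\le\tfrac45\omega g,$$

$$0<\operatorname{Re}(pq_{21})\le g,\qquad 0<-\operatorname{Im}(pq_{21})\le\tfrac12\omega g.$$

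Using $|v_3|,|v_4|\le1$, we get

$$\operatorname{Im}W\le\omega\Big(\frac3{16}+\frac3{128}+\frac3{10}-\frac2{d+2}-\frac\tau2\Big)<-0.09\,\omega. \tag{16}$$

This proves the last assertion of (C). It also gives $\partial_sW(0,\tau_*)<0$, so by (15) a zero $s_1(\tau)$ of $W$ crosses 0 at $\tau_*$ with negative slope.

For $\tau\le\tau_*$ we symmetrize (12). Let $\varpi_m=1$ for $d=2$ and $\varpi_m=m$ for $d=3$, and set

$$G_n=\frac{\Gamma(n-\sigma)\Gamma(n+\sigma)}{\Gamma(n+h-\sigma)\Gamma(n+h+\sigma)},\qquad \pi_{2n}=\frac{\varpi_{2n}G_n}{\sigma+n-1},\qquad \pi_{2n+1}=\frac{\varpi_{2n+1}G_n}{\sigma-n-h}.$$

Then $\pi_mq_{mj}=\pi_jq_{jm}$. A solution of (12) with $s\neq0$ therefore annihilates

$$\Phi_v(\sigma)=\sum_{m<j}\pi_mq_{mj}|v_m-v_j|^2+\sum_m\pi_mk_m|v_m|^2. \tag{17}$$

We claim that $\operatorname{Im}\Phi_v<0$ for every fixed $v\ne0$ in the half strip $0\le\operatorname{Re}\sigma\le\frac12$, $\vartheta=\operatorname{Im}\sigma>0$. Up to nonnegative constants, the coefficients of the pairs $(2n,2n+2)$, $(2n-1,2n+1)$, $(2n,2n+1)$ and $(2n-1,2n)$ are $G_n$ times

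$$n-\sigma,\qquad -(n+h-1+\sigma),\qquad -(h+2\sigma),\qquad (h+1-2\sigma)\frac{n+h-1+\sigma}{n-1+\sigma}. \tag{18}$$

On $\operatorname{Re}\sigma=\frac12$, $G_n$ is a positive multiple of $(n-1+\sigma)/(n+h-1+\sigma)$. All four products then have negative imaginary part. The coefficients $\pi_mk_m$ are positive multiples of $(n+h-\sigma)c_n$ for even $m$, and of $-(n-1+\sigma)c_n$ for odd $m$. The first is a product of two numbers in the fourth quadrant. For the second,

$$\vartheta^{-1}\operatorname{Im}\big[(n-1+\sigma)c_n\big]\ge n\big[(d+1)(n+h-1)-(d-1)(h+1)\big]+\tfrac{d-1}4>0.$$

On $\operatorname{Re}\sigma=0$, $G_n>0$ and the terms (18) again have the required sign. With $z=1-n$ for even $m$ and $z=n+h$ for odd $m$,

$$\operatorname{Im}\frac{c_n(\sigma)}{\sigma-z}=-\vartheta\Big[d-1+\frac{c_n(z)}{z^2+\vartheta^2}\Big].$$

This is negative whenever $(d+1)n(n+h-1)\ge(d-1)hz$. The only exceptions are $m=1$, and $m=3$ when $d=3$. The terms $m=1,2,3$ and the pairs $(1,2)$, $(1,3)$ contribute to $-\operatorname{Im}\Phi_v/(\vartheta G_1)$ at least

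$$\frac{d-1}{\vartheta^2}\Big[|v_1-v_2|^2+(d+1)\tau|v_2|^2-\frac{d\tau}2|v_1|^2\Big]+\frac{2\tau(d-1)}d\big(|v_1|^2+|v_2|^2\big)+\frac{4(d-1)}{d+2}|v_1-v_3|^2+b_d\tau|v_3|^2,$$

where $b_2=1/4$ and $b_3=-12/25$. The bracket is nonnegative precisely for $\tau\le\tau_*$, and the rest is then positive definite.

For finitely supported $v$, $\Phi_v$ grows polynomially and has at most a simple pole at the corner $\sigma=0$. It is real on the real segment. The Phragmén–Lindelöf principle gives $\operatorname{Im}\Phi_v\le0$ inside the half strip. Passing to general $v$ and using the strong maximum principle proves the claim.

All roots in the strip are therefore real. Hopf's lemma also gives $\partial_\sigma\Phi_v<0$ on $(0,\frac12)$. At the solution with $v_1=1$, the form (17) is stationary in $v_2,v_3,\dots$ and equals $\frac{d-1}d\pi_1sW$, with $\pi_1>0$. So $\pi_1sW$ has negative derivative on $0<s<1$. In particular $W(1,\tau_*)<0$. By (15), statement (C) will follow once we know that $s=1$ is never a root.

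At $s=1$ write $f=r\,a(\phi)e+w(\phi)\rho$, and put $n=-w'$, $S=\sin\phi$, $b=(d+1)\tau/2d$. The frozen equation becomes

$$(S^2+b)a''+b(d-2)\tfrac cS\,a'+\big(b(d-1)-c^2\big)a+\big(S+\tfrac{2b}S\big)n=0,$$

$$(S^2+b)n'+bd\,\tfrac cS\,n=ca-Sa'.$$

In terms of $j=cn-a'$ and $k=Sa-cj$, this is

$$\begin{aligned}
(S^2+b)j'&=c\big(S-b(d-2)/S\big)j+b\big((d-1)a+Sn\big),\\
(S^2+b)k'&=c\big(S-b(d-2)/S\big)k+cS^3n,\\
(S^2+b)n'&=-c\big(S+bd/S\big)n+ca+Sj.
\end{aligned}$$

Regularity requires $j=k=n=0$ at $\phi=0$. If $a(0)=0$, then $a=n=0$ and $f$ is a multiple of $\rho$, which is odd. If $a(0)=1$, then $j,k,n$ are positive for small $\phi$. They remain positive up to $\pi/2$, since $a=(k+cj)/S$ and all couplings are positive. But evenness requires $j(\pi/2)=0$. This completes the proof of (C).

Let $V$ be the null vector of $\mathcal L(s_1)$ with coefficient 1 on $e_1$, and put

$$\varphi_\tau=(e-r^{s_1}V)/s_1,$$

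extended by continuity at $\tau_*$. The spherical mean of $e\cdot\varphi_\tau$ has $\ell$-derivative $e^{-s_1\ell}$. For $\tau=0$ we take $s_1=1$ and let $rV$ be the extension of $|x|$, normalized in the same way.

The roots remain separated as $\tau\to0$. To see this, apply (A) with $\eta=\tau$ and $P=K$. Eq. (8) becomes $a''=0$ for $x\neq0$, so every even limit lies in the span of $e$ and $\varphi_0$. Roots with $-\frac14\le\operatorname{Re}s\le\frac54$ can thus tend only to 0 or 1.

Two distinct roots $s,s'$ cannot share a limit $s_0$. Their solutions span a plane annihilated by $(\partial_\ell+s)(\partial_\ell+s')$. Its unit ball, for the supremum norm on $|\ell|\le1$, obeys the bound in (A). The span of $e$ and $\varphi_0$ would then be annihilated by $(\partial_\ell+s_0)^2$, which is false. In particular $s_1\to1$.

At $\tau=\infty$ the operator is $K$, whose only root near the imaginary axis is the simple root 0. By compactness there are $\tau_1>\tau_*$ and a small $\nu>0$ with two properties. For $\tau\le\tau_1$ the strip $-\nu\le\operatorname{Re}s\le1+\nu$ contains no roots but $0$ and $s_1$. For $\tau\geq\tau_1$ the strip $|\operatorname{Re}s|\le\nu$ contains only $0$. We also take $\nu<s_1(\tau)/(\tau_*-\tau)$ on $[0,\tau_1]$.

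**(D)** *Let $\epsilon\to0$, $\ell_0\to\infty$ and $\tau(\ell_0)\to\tau\in[0,\infty]$. Suppose that $Mf=o(\tau(\ell_0))$ locally around $\ell_0$, with all derivatives. Suppose also that the translates $f(\ell_0+\cdot)$ have asymptotic exponential bounds with rates in the corresponding strip. Then they converge locally uniformly to $ce+c'\varphi_\tau$, with $c'=0$ if $\tau>\tau_1$. The derivatives of their spherical means converge too.*

For $\tau>0$ this follows from (10), Schauder estimates and the list of roots. For $\tau=0$ it is (A) with $\eta=\tau(\ell_0)$, because $\epsilon/\eta\to0$ and so $P\to K$.

We can now treat the turning point. Define $\ell_*$ by $\tau(\ell_*)=\tau_*$, and put

$$X=\sqrt\epsilon\,(\ell-\ell_*),\qquad \gamma=-(1+\tau_*)s_1'(\tau_*)>0.$$

Fix a smooth $\psi(X)\ge0$ of unit integral, supported in $1<X<2$. We consider bounded solutions of

$$Mf=\epsilon\mu\,\psi\,e, \tag{19}$$

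where $\mu$ is a constant and the source is repeated symmetrically near the other coincidence points. Let $F(\ell)$ be the spherical mean of $u$, and let $N(\ell)=\sup_{|\ell'-\ell|\le1/4}|f-F(\ell)e|$.

For $\tau$ near $\tau_*$, let $\Psi$ be the left null vector of $\mathcal L(s_1)$ with $\Psi(e)=1$. Put $\mathcal D=-\frac{d-1}d\partial_sW(s_1,\tau)>0$, and define the flux

$$B(\ell)=-\mathcal D^{-1}\,\Psi\Big[\frac{\mathcal L(s)-\mathcal L(s_1)}{s-s_1}\Big|_{s=-\partial_\ell}f\Big],$$

with coefficients evaluated at $\tau(\ell)$. For every frozen $\tau$, the flux of $e$ is zero and that of $\varphi_\tau$ is $e^{-s_1\ell}$. Differentiating, and using (10) and Schauder estimates for $f-F(\ell)e$, we find

$$\mathcal D\,(B'+s_1B)=\epsilon\mu\psi-\epsilon\kappa_d\,\delta F+O\big(\epsilon N+\epsilon^2|\delta F|+\epsilon^2|\mu|\big). \tag{20}$$

Introduce the weights and the norm

$$\varrho=\sqrt\epsilon+\min(|\tau-\tau_*|,1),\qquad \Omega=\exp\Big[\nu\!\int_{\ell_*}^\ell\!\min(\tau-\tau_*,1)\,d\ell\Big],\qquad \|f\|=\sup_{\ell\ge0}\frac{|F|+N/\varrho}{\Omega}.$$

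**(E)** *Let $\epsilon\to0$, $\operatorname{Re}\delta\le1$ and $\|f\|+|\mu|=1$. Then $(F,\mu)$ converges, locally in $X$, to a nonzero solution of*

$$\mathcal D\,(F_{XX}-\gamma XF_X)+\kappa_d\,\delta F=\mu\psi,\qquad |F|\le e^{\nu(1+\tau_*)X^2/2}, \tag{21}$$

*with $\mathcal D$ evaluated at $\tau_*$.*

Consider first any $\ell_0$ with $\tau(\ell_0)\to\tau_*$, and let $\varrho_0,\Omega_0$ be the weights there. At points $\ell$ within $O(1/\varrho_0)$ of $\ell_0$, apply (D) to $(f-F(\ell)e)/(\varrho_0\Omega_0)$. Its source is $O(\sqrt\epsilon)$ and it grows at most linearly. This yields

$$F'=B+o(\varrho_0\Omega_0),\qquad N\le C|B|+o(\varrho_0\Omega_0). \tag{22}$$

By (20), $F/\Omega_0$ and $B/(\varrho_0\Omega_0)$ are locally Lipschitz in $\xi=\varrho_0(\ell-\ell_0)$. They converge to a function $\tilde F$ and its derivative. The choice $\ell_0=\ell_*$ gives (21).

It remains to show that the limit is nonzero when $\|f\|\not\to0$. Take $\ell_0$ where the supremum in $\|f\|$ is nearly attained.

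- If $\ell_0$ stays bounded, $f/\Omega_0$ has a nonzero limit of size $O(r^{\nu\tau_*})$, contrary to (B).
- If $\ell_0\to\infty$ and $\tau(\ell_0)\to\tau\ne\tau_*$, the limit in (D) is bounded by a single exponential whose rate is neither $0$ nor $s_1$. It vanishes, again a contradiction.
- If $\tau(\ell_0)\to\tau_*$, then $\tilde F\neq0$ by (22). If moreover $X(\ell_0)\to\pm\infty$, then $\tilde F''=\pm|s_1'(\tau_*)|\tilde F'$ and $|\tilde F|\le e^{\pm\nu\xi}$ on the whole line, which is impossible.

So $X(\ell_0)$ is bounded, and (E) holds.

For $\mu=0$, Eq. (21) is Hermite's equation. Since $\nu(1+\tau_*)<\gamma$, its admissible solutions are $He_n(\sqrt\gamma X)$, with $\delta=n\mathcal D\gamma/\kappa_d$. By (15),

$$\frac{\mathcal D\gamma}{\kappa_d}=-\frac{2(1+\tau_*)}{d+2}\,\partial_\tau W(0,\tau_*)=\frac{d(1+\tau_*)}{2(d+1)}=\delta_d .$$

As $\delta_d<1<2\delta_d$, the values of $\delta$ covered by the Theorem can accumulate only at $0$ and $\delta_d$. For $n=0,1$, Eq. (21) implies

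$$\kappa_d(\delta-n\delta_d)\int F\,He_n\,e^{-\gamma X^2/2}dX=\mu\int\psi\,He_n\,e^{-\gamma X^2/2}dX, \tag{23}$$

and $He_n>0$ on the support of $\psi$. At $\delta=n\delta_d$, the condition $\int\psi F\,dX=0$ therefore forces $\mu=0$ and $F=0$. By (E), on small fixed discs about these two points and for small $\epsilon$,

$$\|f\|+|\mu|\le C\,\Big|\int\psi F\,dX\Big|.$$

The Fredholm alternative now gives a unique solution $(f_\delta,\mu_\epsilon(\delta))$ of (19) with $\int\psi F\,dX=1$. It is analytic, uniformly bounded, and real for real $\delta$. The dipole modes correspond to the zeros of $\mu_\epsilon$. By (23), every limit of $\mu_\epsilon$ has a simple zero at the center of each disc. After shrinking the discs, Hurwitz's theorem gives exactly one zero in each, necessarily real.

This proves the count of modes and the formula for $\lambda_1$. With $I=\int\psi e^{-\gamma X^2/2}dX$, it also gives

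$$\lambda_0-1=-(1+o(1))\,\frac{\epsilon I}{\kappa_d}\sqrt{\frac{\gamma}{2\pi}}\;\mu_\epsilon(0). \tag{24}$$

We are left with Eq. (19) at $\delta=0$, where $Me=0$ exactly. Put

$$\Omega_+=\exp\Big[-\int_0^\ell(s_1+\nu)\Big],\qquad \Omega_-=\exp\Big[-\int_0^{\min(\ell,\ell_*)}\max(s_1-\nu,0)\Big].$$

**(F)** *There is a constant $C_1$ with the following property. Let $\tilde N(\ell)$ be the supremum of $N(\ell')$ over $\ell'\ge0$ with $|\ell'-\ell|\le C_1$. For small $\epsilon$ and $0\le\ell\le\ell_*$,*

$$\sup_{0\le\ell'\le\ell}\frac{N}{\Omega_+}\le C_1\frac{\tilde N(\ell)}{\Omega_+(\ell)},\qquad \sup_{\ell'\ge\ell}\frac{N}{\Omega_-}\le C_1\frac{\tilde N(\ell)}{\Omega_-(\ell)}. \tag{25}$$

Suppose one bound fails along a sequence $C_1\to\infty$, $\epsilon\to0$. Its left side $\mathcal S$ is then nearly attained at a point $\ell_0$ with $|\ell_0-\ell|\to\infty$. We apply (D) to $(f-F(\ell_0)e)/N(\ell_0)$, noting that for $\varphi_\tau$ the function $N$ is a multiple of $e^{-s_1\ell}$.

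For the first bound, this rate is incompatible with the rate $s_1+\nu$, so $\ell_0$ must stay bounded. Since $f(\frac23e)=0$, the field $f/\mathcal S$ then has a nonzero bounded limit. By (B) it is a multiple of $Z_0$. But $N\ge ce^{-\ell}$ for $Z_0$, which contradicts the rate $1+\nu$.

For the second bound, let $J$ be the interval about $\ell_*$ on which $|s_1|\le\nu$. There $\Omega_-$ has a constant value $\Omega_*$. Integrate (20) over $J\cap[\ell,\infty)$ with the factor

$$E=\exp\int_{\ell_*}^{\,\cdot}s_1\le e^{-cX^2}.$$

At the ends of $J$, $E$ is exponentially small. If $\ell\in J$, then $B(\ell)=o(\mathcal S\Omega_*)$ by assumption. The term $\epsilon N$ contributes $O(\sqrt\epsilon\,\mathcal S\Omega_*)$. Hence $\sqrt\epsilon\,\mu=o(\mathcal S\Omega_*)$, and the source is negligible in (D).

The limit is then a nonzero multiple of $\varphi_\tau$. Its rate matches that of $\Omega_-$ only if $\tau(\ell_0)\to\tau_*$. In that case, integrating (20) from the endpoint on the same side of $\ell_*$ gives $B(\ell_0)=o(\mathcal S\Omega_*)$. The limit has zero flux and so vanishes. This contradiction proves (F).

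Take $\ell=0$ in (25). By (B), $f/\tilde N(0)$ tends to a nonzero multiple of $Z_0$. Summing the bound on $N$ shows that the convergence is uniform on every bounded range of $\tau$. As $Z_0=e$ at $\rho=0$, the normalization $\int\psi F\,dX=1$ gives $f\to Z_0$.

Next let $\ell\to\infty$ with $\ell\le\ell_*$. By (25) and (D), every limit of $(f-F(\ell)e)/\tilde N(\ell)$ is a nonzero multiple of $\varphi_\tau$. So $|F'|$ is comparable to $\tilde N$, and

$$F'(\ell+1)/F'(\ell)=e^{-s_1(\tau(\ell))}+o(1).$$

In particular $F'$ keeps one sign from a large fixed $\ell$ up to $\ell_*$. The sign is positive, because the traces of $Z_0$ and $\varphi_0$ both increase with $\ell$. Multiplying the ratios and using $d\ell=d\tau/\epsilon(1+\tau)$, we obtain

$$F'(\ell_*)=\exp\big[-(A_d+o(1))/\epsilon\big]. \tag{26}$$

Finally, integrate (20) with the factor $E$ from $\ell_*$ to the right end of $J$. On that range $N\le CF'(\ell_*)$ by (25), and $B(\ell_*)=(1+o(1))F'(\ell_*)$. Thus $\sqrt\epsilon\,I\mu_\epsilon(0)=-(1+o(1))\,\mathcal DF'(\ell_*)$, and (24) becomes

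$$\lambda_0-1=(1+o(1))\,\frac{\mathcal D}{\kappa_d}\sqrt{\frac{\gamma\epsilon}{2\pi}}\;F'(\ell_*). \tag{27}$$

Together with (26), this is (3a).

The mode itself is $f_\delta$ at $\delta=(\lambda_0-1)/\epsilon$. Cauchy's estimate gives $\|f_\delta-f_0\|=O(\delta)$, and $\Omega\le e^{C\nu/\epsilon}$ for $\tau\le3$. For small $\nu$, the difference $f_\delta-f_0$ is therefore exponentially small on that range. For $\tau\ge2$ the limits in (D) are constants, and the argument used for (F) gives

$$\sup_{\tau\ge2}\tau^{1/2}N\le e^{-c/\epsilon}\Big(1+\sup_{\tau\ge2}|F|\Big).$$

Since $\int_{\tau\ge2}\tau^{-1/2}d\ell=O(1/\epsilon)$, the mode varies by $o(1)$ there. It converges uniformly to $Z_0$, and the proof of the Theorem is complete.

In summary, the exponent found in Ref. [6] equals 1 to all orders in $\epsilon$, integer or fractional, and yet is strictly larger than 1. The limiting mode (4) is proportional to the vector joining the centroid of the triangle to its Steiner point. It does not vanish when two points coincide. It therefore survives in the third order structure function, as a term proportional to $(\mathbf g\cdot\mathbf r)\,r^{\lambda_0-1}$. The second anomalous exponent $\lambda_1$ is the first excited level at the turning point, a region that the matching of Ref. [6] does not resolve.

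Reading $\lambda_0$ as the skewness exponent of the forced scalar rests on two assumptions, which are also made in Ref. [6] and which we have not proved. The forcing must excite this mode, and no dipole mode of smaller positive exponent may lie outside the $O(\epsilon)$ neighborhood of 1. Granting them, the departure of the skewness from linear scaling is nonzero but exponentially small near the Batchelor limit. Since $s_1<1$, we have $A_2<\ln(5/3)$ and $A_3<\ln(17/12)$, so the exponential law should be looked for at values of $\epsilon$ well below these numbers.

**References**

[1] R. H. Kraichnan, Phys. Fluids **11**, 945 (1968).

[2] B. I. Shraiman and E. D. Siggia, Phys. Rev. E **49**, 2912 (1994).

[3] K. Gawędzki and A. Kupiainen, Phys. Rev. Lett. **75**, 3834 (1995); M. Chertkov, G. Falkovich, I. Kolokolov and V. Lebedev, Phys. Rev. E **52**, 4924 (1995); B. I. Shraiman and E. D. Siggia, C. R. Acad. Sci. Paris **321**, Sér. IIb, 279 (1995).

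[4] A. Pumir, Europhys. Lett. **34**, 25 (1996); D. Gutman and E. Balkovsky, Phys. Rev. E **54**, 4435 (1996).

[5] A. Pumir, Europhys. Lett. **37**, 529 (1997); Phys. Rev. E **57**, 2914 (1998).

[6] A. Pumir, B. I. Shraiman and E. D. Siggia, cond-mat/9609272; Phys. Rev. E **55**, R1263 (1997).

[7] B. I. Shraiman and E. D. Siggia, Phys. Rev. Lett. **77**, 2463 (1996); Phys. Rev. E **57**, 2965 (1998). These papers also give integral representations of the Batchelor zero modes, of which Eq. (7) is a version.

[8] E. Balkovsky, G. Falkovich and V. Lebedev, chao-dyn/9612017.

[9] O. Gat, V. S. L'vov and I. Procaccia, chao-dyn/9701016.

[10] G. Falkovich, K. Gawędzki and M. Vergassola, Rev. Mod. Phys. **73**, 913 (2001).

[11] *Anomalous scaling of structure functions in self-similar random incompressible flows*, arXiv:2612.50939; *A sharp $W^{s,p}$ threshold for Kraichnan's passive scalar*, arXiv:2612.46979.

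[12] S. Agmon and L. Nirenberg, Comm. Pure Appl. Math. **16**, 121 (1963); V. A. Kondrat'ev, Trans. Moscow Math. Soc. **16**, 227 (1967).

[13] L. Simon, Calc. Var. Partial Differential Equations **5**, 391 (1997).
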